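# Sharp tail conditions for systems of quadratic BSDEs with unbounded terminal data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Hu and Tang solved systems of quadratic BSDEs whose terminal value has exponential moments of all orders, provided no quadratic equation depends on the other rows of $Z$. We show that one exponential moment suffices, and we find the optimal threshold for its order. We then allow the strictly quadratic rows of $Z$ to enter every equation, with growth $|z|^q$, $1\le q<2$. Such systems are always uniquely solvable in the class with tails $e^{-\Psi}$ if and only if $\int^\infty\Psi(x)x^{-1-2/(2-q)}dx=\infty$. For Lipschitz interaction, Gaussian tails suffice, while exponential moments of all orders do not give uniqueness.

## 1. Introduction and results

Let $B$ be a $d$-dimensional Brownian motion with its augmented filtration, and let $\mathcal F=\mathcal F_T$. We study the system
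$$Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dB_s,\qquad 0\le t\le T.\tag{1}$$
A solution is a progressively measurable pair satisfying (1), with $Y$ continuous and $\int_0^T(|Z|^2+|g(t,Y,Z)|)dt<\infty$ a.s.

### Known results

For scalar equations, Briand and Hu [2, 3] proved existence under one exponential moment. They also proved uniqueness for convex generators under all exponential moments. Uniqueness under one moment is proved in [4], and in [13] for certain non-convex generators.

Quadratic systems can fail to be solvable even for bounded $\xi$ [9]. Diagonally quadratic systems with bounded data were solved by Hu and Tang [10] and by Fan, Hu and Tang [6]. In [6, Theorem 2.5], strictly quadratic equations may depend subquadratically on all rows of $Z$.

For general unbounded $\xi$, the best results I know of are those of Fan, Hu and Tang [8], which extend [6, Theorem 2.8]:

* In [8, Theorem 2.2], $g^i$ depends only on $(y,z^i)$ and satisfies a generalized convexity inequality.
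* In [8, Theorem 2.7], there is also a block of equations of linear growth in $z$, whose rows of $Z$ interact among themselves.

Both theorems require exponential moments of all orders. Neither allows a quadratic equation to depend on another row of $Z$. With unbounded data, such dependence has been treated under additional structure, notably for Markovian data [14] and for $\xi$ equal to a bounded variable plus a suitable BMO integral [7], [8, Theorem 2.13], [11]. Those results allow some quadratic interactions, and they neither contain nor are contained in ours.

### Assumptions

Write $y=(y^0,y^1,\dots,y^n)\in\mathbb R^l\times\mathbb R^n$ and $z=(z^0,\dots,z^n)\in\mathbb R^{l\times d}\times(\mathbb R^d)^n$. The index $0$ denotes the block of linear growth, which is absent if $l=0$. Fix a possibly empty set $S\subset\{1,\dots,n\}$, and put
$$\|y\|=\max_{0\le i\le n}|y^i|,\qquad |z|_S^2=\sum_{i\in S}|z^i|^2,\qquad |y|_S^2=\sum_{i\in S}|y^i|^2.$$
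The generator is progressively measurable and has the form
$$g^i(t,y,z)=f^i(t,y,z^i)+h^i(t,y,z),\qquad 0\le i\le n.$$

Fix constants $\beta\ge0$, $\gamma>0$, $\delta\in[0,1)$ and $k\ge\max(\gamma,2/\gamma)$. Fix also a progressive process $\alpha\ge0$ and a continuous nondecreasing function $\varphi$ with $\varphi(0)=0$. We suppress $(\omega,t)$ and **assume (F1)–(F5) throughout**.

**(F1)** Each $f^i$ is continuous in $(y,z)$, and $|f^i(y,z)|\le\alpha+\varphi(\|y\|)+k(1+|z|^2)$.

**(F2)** For $i\ge1$, $\;y^if^i(y,z)\le|y^i|(\alpha+\beta\|y\|+\frac\gamma2|z|^2)$. Also $y^0\cdot f^0(y,z)\le|y^0|(\alpha+\beta\|y\|)+\frac12|z|^2$.

**(F3)** If $i\ge1$, $0<\varepsilon<1$, $(y,z)=(1-\varepsilon)(y',z')+\varepsilon(\hat y,\hat z)$ and $\hat y^i>0$, then
$$\frac{f^i(y,z)-(1-\varepsilon)f^i(y',z')}{\varepsilon}\le\alpha+\frac\gamma2|\hat z|^2+k(\|\hat y\|+\|y'\|)+k(1+|z|+|z'|)^{1+\delta\mathbf 1_{i\in S}}.$$

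**(F4)** For $i\in S$, $\;f^i(y,z)\ge|z|^2/k-\alpha-k\|y\|$.

**(F5)** $(y^0-y'^0)\cdot(f^0(y,z)-f^0(y',z'))\le k|y^0-y'^0|(\|y-y'\|+|z-z'|)$.

Concave-type equations are included by replacing $Y^i$ with $-Y^i$. When $h\ne0$ we also assume the following, for some $q\in[1,2)$.

**(I$_q$)** With $\varrho=1+|z|_S+|z'|_S$,
$$\|h(y,z)\|\le k(1+|z|_S)^q,\qquad\|h(y,z)-h(y',z')\|\le k\varrho^q\|y-y'\|+k\varrho^{q-1}|z-z'|_S.$$
Moreover, for $i\in S$,
$$|f^i(y,z)-f^i(y,z')|\le k(1+\alpha+\|y\|+|z|^2+|z'|^2)^{1/2}|z-z'|.$$

Finally, put
$$A_t=\int_0^t\alpha_s\,ds,\qquad\Xi=\|\xi\|+A_T,\qquad Y^\sharp=\sup_{t\le T}(\|Y_t\|+A_t).$$

### New results

**Theorem 1 (one exponential moment).** *Let $h=0$, and suppose $\mathbb Ee^{\lambda\Xi}<\infty$ for some $\lambda>\gamma e^{\beta T}$. Then (1) has exactly one solution such that $\mathbb Ee^{\mu Y^\sharp}<\infty$ for some $\mu>\gamma$. The constant $\gamma e^{\beta T}$ cannot be lowered.*

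Theorem 1 contains Theorems 2.2 and 2.7 of [8]. Indeed, after sign changes and an enlargement of $\alpha$ and the constants, their hypotheses imply (F1)–(F5). Their $\theta$-inequality gives (F3) with $\varepsilon=1-\theta$, and $S$ is their set of strictly quadratic indices. Letting $\theta\to1$ in their block condition gives (F5). If $\Xi$ has all exponential moments, so does $Y^\sharp$, by (11) below. The standard estimates of [1, Section 3] and [3, Corollary 4] then give all moments of $\int_0^T|Z|^2dt$.

A *gauge* is a convex nondecreasing $C^2$ function $\Psi$ on $[0,\infty)$ with $\Psi(0)=0$ and $\Psi(x)/x\to\infty$. Let $L^\Psi$ be the vector space of random variables $X$ such that $\mathbb Ee^{\Psi(c|X|)}<\infty$ for some $c>0$. It depends only on the behaviour of $\Psi$ at infinity.

**Theorem 2 (interaction in $Z$).** *Assume (I$_q$) and put $r=2/(2-q)$. Let $\Psi$ be a gauge with*
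$$\int_1^\infty\frac{\Psi(x)}{x^{1+r}}\,dx=\infty.\tag{2}$$
*If $\Xi\in L^\Psi$, then (1) has exactly one solution with $Y^\sharp\in L^\Psi$.*

For example, one may take $\Psi(x)=x^r$, or $\Psi(x)\sim x^r/\log x$. No smallness is assumed.

**Theorem 3 (condition (2) is necessary).** *Let $q\in[1,2)$, $r=2/(2-q)$, $T>0$ and $d=3$. Let $\Psi$ be a gauge for which (2) fails. Consider the two equations with generator*
$$g^1=\tfrac12|z^1|^2+|z^2_1|^q,\qquad g^2=\tfrac12|z^2|^2+|z^1_2|^q,\tag{3}$$
*where subscripts denote coordinates in $\mathbb R^3$. There is a terminal value for which (1) has two distinct solutions. Both satisfy $\sup_t\|Y_t\|\in L^\Psi$, and for both, $\int_0^T|Z|^2dt$ has all moments.*

The generator (3) is deterministic and convex. It satisfies all our assumptions with $\alpha=0$ and $S=\{1,2\}$. Every variable in $L^\Psi$ has all exponential moments. Thus the theorems of [8] cannot be extended to interacting quadratic equations under their own integrability hypothesis.

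**Corollary.** *Let $g^i=f^i(t,z^i)+h^i(t,y,z)$ for $1\le i\le n$. Suppose that, for each $i$, either $f^i$ or $-f^i$ is convex and lies between $|z|^2/k-k$ and $k+k|z|^2$. Suppose $h$ is uniformly Lipschitz in $(y,z)$ and $h(\cdot,0,0)$ is bounded. If $\mathbb Ee^{c|\xi|^2}<\infty$ for some $c>0$, there is exactly one solution for which $\sup_t|Y_t|$ has the same property. The statement is false if $|\xi|^2$ is replaced by $|\xi|^\rho$ with $1<\rho<2$.*

To see this, change signs, move $h(t,y,0)$ into $f$, and apply Theorems 2 and 3 with $q=1$.

**Method.** We use the $\theta$-method of [3], but choose $\theta$ pointwise from the two solutions and a barrier process. This produces a Lyapunov function for the difference of two solutions. We combine it with a moving boundary, which is non-explosive under (2). The criterion is analogous to Täcklind's for the heat equation. The use of (F4) to control subquadratic terms comes from [5, 6]. Section 5 follows the fixed-point scheme of [10], and Section 6 uses the localization of [2].

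## 2. Preliminaries

For an Itô process, write $dX=-\mathcal GX\,dt+\mathcal DX\,dB$. Thus a solution has $\mathcal GY=g$ and $\mathcal DY=Z$. For scalar processes,
$$\mathcal G\phi(X)=\phi'(X)\mathcal GX-\tfrac12\phi''(X)|\mathcal DX|^2,\qquad\mathcal G(XX')=X\mathcal GX'+X'\mathcal GX-\mathcal DX\cdot\mathcal DX'.$$
In particular, if $p>0$ and $\mathcal GX\le\frac p2|\mathcal DX|^2$, then $\mathcal Ge^{pX}\le0$. Such inequalities are understood $dt\otimes d\mathbb P$-a.e.

**Lemma 4.** *Let $X^*$ be the maximum of finitely many Itô processes $X^j$. If $\mathcal GX^j\le0$ on $\{X^j=X^*\}$ for each $j$, then $X^*$ is a local submartingale.*

*Proof.* By Tanaka's formula and induction, there is a progressive partition into sets $E_j\subset\{X^j=X^*\}$ such that $X^*-\sum_j\int\mathbf 1_{E_j}dX^j$ is nondecreasing. ∎

In (F3), fix $y,y'$ with $y^i>y'^i$, take $z=z'$, multiply by $\varepsilon$ and let $\varepsilon\to0$. By symmetry this gives
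$$(y^i-y'^i)(f^i(y,z)-f^i(y',z))\le k|y^i-y'^i|\,\|y-y'\|,\qquad i\ge1.\tag{4}$$
Letting $y\to y'$ in (F5) along each direction of $\mathbb R^l$ shows that $f^0$ is $k$-Lipschitz in $z$.

In Sections 3–6, either $h=0$ and $r=1$, or (I$_q$) holds and $r=2/(2-q)$. Terms involving $q$ are omitted when $h=0$.

## 3. An a priori bound

**Lemma 5.** *For each $\lambda>\gamma e^{\beta T}$ there are $\mu>\gamma$ and $C$, independent of $\xi$, $\alpha$ and $t_0$, with the following property. If $A_T$ is bounded, then every solution on $[t_0,T]$ with $Y$ bounded satisfies*
$$e^{\mu(\|Y_t\|+A_t)}\le C\,\mathbb E_te^{\lambda\Xi}.$$

*Proof.* Put $\rho=(\gamma^{-2}+|Y^0|^2)^{1/2}$, so that
$$\rho\,\mathcal G\rho=Y^0\cdot g^0-\tfrac12|Z^0|^2+\tfrac12|\mathcal D\rho|^2.$$
Let $X$ range over $\rho,\pm Y^1,\dots,\pm Y^n$, and let $M$ be their maximum. Then $M>0$ and $\|Y\|\le M\le\|Y\|+1/\gamma$. By (F2), on $\{X=M\}$,
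$$\mathcal GX\le\alpha+\beta M+\|h\|+\tfrac\gamma2|\mathcal DX|^2.$$

Choose $s>1$ and $\beta_1>\beta$ with $s^2\gamma e^{\beta_1T}\le\lambda$. For small $\nu>0$, put $\tilde X=X-\nu\sum_{i\in S}Y^i$. On $\{X=M\}$ we have $|\tilde X-M|\le n\nu M$, and (F4) gives
$$\mathcal G\tilde X\le(1+n\nu)(\alpha+\|h\|)+(\beta+n\nu k)M+\frac{s\gamma}2|\mathcal D\tilde X|^2-\Big(\frac\nu k-C_s\nu^2\Big)|Z|_S^2,$$
where $C_s$ does not depend on $\nu$. For small $\nu$, the last term absorbs the term in $\|h\|$ up to a constant, because $q<2$.

We can therefore fix $\nu$ so that $1+n\nu\le s$, $\mu:=s\gamma(1-n\nu)>\gamma$, and
$$\mathcal G\tilde X\le s\alpha+C+\beta_1\tilde X+\tfrac{s\gamma}2|\mathcal D\tilde X|^2\quad\text{on }\{X=M\}.$$
By Lemma 4, the maximum over $X$ of
$$\exp\Big\{s\gamma\Big(e^{\beta_1t}\tilde X_t+\int_0^te^{\beta_1u}(s\alpha_u+C)\,du\Big)\Big\}$$
is a bounded submartingale. Comparing times $t$ and $T$ proves the lemma. ∎

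## 4. The stability estimate

**Proposition 6.** *Let $\Phi\in C^2[0,\infty)$ be convex, with*
$$\Phi(0)=0,\qquad\Phi'(0)>\gamma,\qquad\int_1^\infty\Phi'(x)x^{-r}dx=\infty.$$
*Let $s>1$, and let $\Lambda\ge0$ be a random variable with $\mathbb Ee^{\Phi(\Lambda)}<\infty$. For every $\eta>0$ there is $\eta'>0$ with the following property.*

*Suppose $(Y,Z)$ and $(Y',Z')$ follow the dynamics (1) up to a stopping time $\sigma\le T$, and $s(\|Y_t\|\vee\|Y'_t\|+A_t)\le\Lambda$ for $t\le\sigma$. Then*
$$\mathbb E[1\wedge\|Y_\sigma-Y'_\sigma\|]\le\eta'\quad\Longrightarrow\quad\mathbb P\Big(\sup_{t\le\sigma}\|Y_t-Y'_t\|>\eta\Big)\le\eta.$$

*Proof.* We work on $[0,\sigma]$. Put $U=Y-Y'$ and $V=Z-Z'$. Write $g,g'$ and $h,h'$ for the values along the two solutions, and put $\Delta h=h-h'$. Positive constants $c,C$ may change from line to line. They depend only on $s$, $\Phi'(0)$, the dimensions and the constants in the assumptions. We may assume $\Lambda\ge1$.

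**Step 1: a barrier.** Put
$$D_t=\log\mathbb E_te^{\Phi(\Lambda)},\qquad\Gamma=\mathcal DD,\qquad K=\Phi^{-1}(D).$$
Then $K\ge1$ and $K\ge s(\bar Y+A)$, where $\bar Y=\|Y\|\vee\|Y'\|$. Since $\mathcal GD=\frac12|\Gamma|^2$,
$$\mathcal G\psi(D)\ge\tfrac12\psi'(D)|\Gamma|^2\quad\text{for every concave }\psi\in C^2.\tag{5}$$
In particular, $\mathcal GK\ge\frac12\Phi'(0)|\mathcal DK|^2$.

For small $\nu>0$, define
$$H=K-(1+(2n+1)\nu)A+\nu\sum_{i\in S}(Y^i+Y'^i).$$
Since $s>1$, we have
$$cK\le H-\bar Y\le H+\bar Y\le3K.\tag{6}$$
Replacing $\Lambda$ by its maximum with a large constant, we may also assume $H\ge4/\gamma$.

Put $\mathcal Z^2=|Z|_S^2+|Z'|_S^2$. By (F4) and the growth of $h$,
$$\mathcal GH\ge\tfrac12\Phi'(0)|\mathcal DK|^2+(1+\nu)\alpha+\frac\nu{2k}\mathcal Z^2-CK.$$
Fix $\gamma_1\in(\gamma,\Phi'(0))$. Then $\Phi'(0)|\mathcal DK|^2\ge\gamma_1|\mathcal DH|^2-C\nu^2\mathcal Z^2$, with $C$ independent of $\nu$. Fixing $\nu$ small, we obtain $c_0>0$ such that
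$$\mathcal GH\ge\alpha+\frac\gamma2|\mathcal DH|^2+c_0m^2-CK,\qquad m:=\big(K+\alpha+\mathcal Z^2+|\mathcal DH|^2\big)^{1/2}.\tag{7}$$

**Step 2: normalized differences.** Fix $a\in(0,\frac12]$ with $16\gamma a\le c_0$. Let $P$ range over the squares of the processes
$$\frac{|U^0|}{H},\qquad\frac{(U^i)^+}{(H-Y'^i)^{1-a}H^a},\qquad\frac{(U^i)^-}{(H-Y^i)^{1-a}H^a}\qquad(1\le i\le n).$$
These squares are Itô processes. By (6), their maximum $P^*$ is comparable to $\|U\|^2/K^2$. On the set $E_P=\{P=P^*>0\}$, the corresponding numerator is at least $c\|U\|$.

On $E_P$, put $L=\frac12\log P$ and $w=\mathcal DL$. We claim that
$$\mathcal GL\le C+CK|w|^2-c\frac{m^2}K+C\frac{\|\Delta h\|}{\|U\|}\quad\text{on }E_P.\tag{8}$$
Write $b=\mathcal DH/H$, so that $|b|\le Cm/K$.

*The block.* Here Itô's formula gives
$$\mathcal GL=\frac{U^0\cdot(g^0-g'^0)-\frac12|V^0|^2}{|U^0|^2}+|w+b|^2-\frac{\mathcal GH}H-\frac12|b|^2.$$
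By (F5), the first term is at most $C+C\|\Delta h\|/\|U\|$. By (7) and $H\ge4/\gamma$, we have $\mathcal GH/H\ge2|b|^2+cm^2/K-C$. This proves (8) in this case.

*A scalar component.* By symmetry between the two solutions, it suffices to treat $(U^i)^+$. Put
$$J=H-Y'^i,\qquad\chi=\frac J{1-a},\qquad\varepsilon=\frac{U^i}\chi,\qquad x=\frac{\mathcal DJ}J-b.$$
Since $0<U^i<J\le2H$, we have $0<\varepsilon<1$ and $cK\le\chi\le4H$. Also $V^i/U^i=w+b+(1-a)x$. Itô's formula for $L=\log U^i-(1-a)\log J-a\log H$ gives
$$\begin{aligned}\mathcal GL={}&\frac1\chi\Big[\frac{g^i-(1-\varepsilon)g'^i}\varepsilon-\mathcal GH\Big]-a\frac{\mathcal GH}H\\&+\frac12|w|^2+w\cdot\big(b+(1-a)x\big)-\frac{a(1-a)}2|x|^2.\end{aligned}\tag{9}$$

We apply (F3) pointwise with this $\varepsilon$ and with
$$\hat y=Y'+U/\varepsilon,\qquad\hat z=Z'^i+V^i/\varepsilon=(1+a\chi/H)\mathcal DH+\chi w.$$
This is allowed because $\hat y^i=Y'^i+\chi\ge H>0$. We have $\|\hat y\|\le CK$. Since $(1+4a)^2\le1+16a$,
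$$\frac\gamma2|\hat z|^2\le\frac\gamma2|\mathcal DH|^2+\frac{c_0}2m^2+C(mK|w|+K^2|w|^2).$$

If $i\in S$, the last term of (F3) is at most $Cm^{1+\delta}$. If $i\notin S$, it is at most $C(m+K|x|+K|w|)$, because $Z'^i=\mathcal DH-J(b+x)$ and $|Z^i|\le|Z'^i|+|\hat z|$. Finally,
$$\frac{h^i-(1-\varepsilon)h'^i}\varepsilon\le CK\frac{\|\Delta h\|}{\|U\|}+Cm^q.$$

Insert these bounds and (7) into (9). The terms $\alpha$ and $\frac\gamma2|\mathcal DH|^2$ cancel, leaving
$$\mathcal GL\le-c\frac{m^2}K-c|x|^2+C\Big(1+\frac{m^{1+\delta}+m^q}K+m|w|+K|w|^2+|x|(1+|w|)+\frac{\|\Delta h\|}{\|U\|}\Big).$$
Young's inequality gives (8).

**Step 3: absorbing the interaction.** If $h=0$, put $\Pi=P$. Otherwise put
$$\Pi=P+\nu_1N,\qquad N=|U|_S^2/H^3,$$
with $\nu_1\in(0,1]$ to be chosen. The added term is the same for every $P$, and $P\le\Pi\le CP$ on $E_P$. We claim that, for some $C_1\ge1$,
$$\mathcal G\log\Pi\le C_1\big(K^{r-1}+K|\mathcal D\log\Pi|^2\big)\quad\text{on }E_P.\tag{10}$$
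For $h=0$, this follows directly from (8).

Under (I$_q$), put $v=|V|_S/\|U\|$. Then
$$\|\Delta h\|/\|U\|\le C(m^q+m^{q-1}v)\le C(m+v)^q.$$
By (4) and (I$_q$),
$$\mathcal G|U|_S^2\le\|U\|^2(-v^2+Cmv+Cm^2),\qquad\big|\mathcal D|U|_S^2\big|\le C\|U\|^2v.$$
By (7), $\mathcal G(H^{-3})\le CH^{-3}$ and $|\mathcal D(H^{-3})|\le CmH^{-3}$. The product rule therefore gives, on $E_P$,
$$\mathcal GN\le\frac PK(-cv^2+Cm^2),\qquad|\mathcal DN|\le C\frac PK(m+v).$$

Since $\mathcal DP=2Pw$, it follows that $|w|\le C|\mathcal D\log\Pi|+C\nu_1(m+v)/K$. Using $\mathcal GP\le2P\,\mathcal GL$ and (8), we get
$$\frac{\mathcal G\Pi}P\le C+CK|\mathcal D\log\Pi|^2+C(m+v)^q-\frac{(c-C\nu_1)m^2+(c\nu_1-C\nu_1^2)v^2}K,$$
with constants independent of $\nu_1$. Fix $\nu_1$ small. The last two terms then sum to at most
$$\sup_{u\ge0}\big(Cu^q-cu^2/K\big)\le CK^{q/(2-q)}=CK^{r-1}.$$
This proves (10), since $\mathcal G\log\Pi=\mathcal G\Pi/\Pi+\frac12|\mathcal D\log\Pi|^2$.

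**Step 4: a moving boundary.** Put
$$\kappa=\frac1{4C_1},\qquad\Theta(x)=\kappa\int_1^x\frac{\Phi'(u)}u\,du.$$
Then $\Theta(\infty)=\infty$. The function $\Theta\circ\Phi^{-1}$ has derivative $\kappa/\Phi^{-1}$, so it is concave. By (5),
$$\mathcal D\Theta(K)=\kappa\Gamma/K,\qquad\mathcal G\Theta(K)\ge\kappa|\Gamma|^2/(2K).$$

Given a number $R_0>K_0$, define $R_t$ by
$$\kappa\int_{R_0}^{R_t}\Phi'(x)x^{-r}dx=C_1t.$$
The divergence hypothesis ensures that $R_T<\infty$. Moreover, $\frac d{dt}\Theta(R_t)=C_1R_t^{r-1}$.

Let $\tau=\sigma\wedge\inf\{t:K_t\ge R_t\}$ and $X=\log\Pi-\Theta(K)+\Theta(R)$. On $E_P$ and before $\tau$, (10) gives
$$\mathcal GX\le C_1K\Big|\mathcal DX+\frac{\kappa\Gamma}K\Big|^2-\frac{\kappa|\Gamma|^2}{2K}\le2C_1R_T|\mathcal DX|^2.$$

Put $p=4C_1R_T>2$. The Itô process $(\Pi e^{\Theta(R)-\Theta(K)})^p$ thus has $\mathcal G\le0$ on $E_P$ before $\tau$. It has $\mathcal G=0$ on $\{U=0\}$, because there $\Pi=0$ and $p>2$. Let $\Pi^*$ be the maximum of the processes $\Pi$. Then
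$$c\|U\|^2/K^2\le\Pi^*\le C_2(1\wedge\|U\|).$$
By Lemma 4, $M=(\Pi^*e^{\Theta(R)-\Theta(K)})^p$ is a bounded submartingale on $[0,\tau]$.

On $\{\tau<\sigma\}$ we have $K_\tau=R_\tau$, so $M_\tau\le C_2^p$. Take $\eta'=e^{-p\Theta(R_T)}$. Then $\mathbb EM_\tau\le2C_2^p$, and Doob's inequality gives
$$\mathbb P\Big(\sup_{t\le\tau}M_t>(2C_2)^p\Big)\le2^{1-p}.$$
Let $K^*=\sup_{t\le T}K_t$, which is finite a.s. Outside an event of probability at most $2^{1-p}+\mathbb P(K^*\ge R_0)$, we have $\tau=\sigma$ and
$$\sup_{t\le\sigma}\|U_t\|^2\le C(K^*)^2e^{\Theta(K^*)-\Theta(R_0)}.$$
Neither $K^*$ nor $\Theta$ depends on $R_0$, on $\sigma$ or on the solutions. Since $p\ge4R_0$, taking $R_0$ large finishes the proof. ∎

## 5. Existence for bounded data

For a process $e\ge0$ on an interval $[t_0,t_1]$, put
$$[e]=\sup_\tau\Big\|\mathbb E_\tau\int_\tau^{t_1}e_s\,ds\Big\|_\infty,$$
where $\tau$ runs over stopping times in that interval. Thus $\|Z\|_{\rm BMO}^2=[|Z|^2]$. We use four standard facts.

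**(a)** The energy inequality $\mathbb E_t(\int_t^{t_1}e_s\,ds)^j\le j!\,[e]^j$ holds [12]. Hence $\mathbb E_t\exp\int_t^{t_1}e_s\,ds\le2$ if $[e]\le\frac12$. By Hölder's inequality, $[|Z|^\rho]\le(t_1-t_0)^{1-\rho/2}\|Z\|^\rho_{\rm BMO}$ for $0\le\rho<2$.

**(b)** If $Y$ is scalar, $|Y|\le b$ and $\mathcal GY\le e+k|\mathcal DY|^2$, then $\|\mathcal DY\|^2_{\rm BMO}\le C(k,b)(1+[e])$. This follows from Itô's formula for $\exp(4kY)$.

**(c)** [3, Proposition 3]. Let $F$ be a continuous scalar generator with
$$u(F(u,z)-F(0,z))\le ku^2,\qquad|F(u,z)|\le e+\varphi(|u|)+k|z|^2.$$
Put $k_1=2k\exp(kT)$. If $|\xi|+\int e_s\,ds$ has an exponential moment of order $k_1$, there is a solution with
$$\exp(2k|Y_t|)\le\mathbb E_t\exp\Big(k_1|\xi|+k_1\int_t^{t_1}e_s\,ds\Big).$$

**(d)** [1, Sections 3 and 4]. Let $F$ be a vector generator that is continuous and monotone in $u$ and Lipschitz in $z$, with $|F(u,0)|\le e+\varphi(|u|)$. If $|\xi|+\int e_s\,ds\in L^2$, there is a solution with $\sup|Y|\in L^2$. Moreover, every Itô process with $\sup|Y|\in L^2$ and $Y\cdot\mathcal GY\le|Y|(e+k|Y|+k|\mathcal DY|)$ satisfies
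$$|Y_t|^2+\mathbb E_t\int_t^{t_1}|\mathcal DY|^2ds\le C\,\mathbb E_t\Big[|Y_{t_1}|^2+\Big(\int_t^{t_1}e_s\,ds\Big)^2\Big].$$

**Lemma 7.** *If $\Xi$ is bounded, then (1) has a solution with $Y$ bounded and $Z\in{\rm BMO}$.*

*Proof.* By Lemma 5, every bounded solution on an interval $[t_1,T]$ satisfies $\|Y\|\le b_0$, with $b_0$ independent of $t_1$. It therefore suffices to solve the equation on $[t_0,t_1]$ for terminal values bounded by $b_0$, whenever $t_1-t_0$ is below a fixed threshold. Below, $o(1)$ denotes a quantity tending uniformly to $0$ with $t_1-t_0$.

*The map.* Let $\mathcal B$ be the complete metric space of pairs $(y,\zeta)$ with $y$ continuous and adapted, $\zeta=(\zeta^i)_{i\in S}$, $\|y\|_\infty\le b_1$ and $\|\zeta\|_{\rm BMO}\le b_2$. If $h=0$, omit $\zeta$. Note that $h$ depends only on the rows of $z$ indexed by $S$.

For each $i$, solve the equation with generator
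$$F^i(u,z)=f^i(y[u],z)+h^i(y,\zeta),$$
where $y[u]$ is $y$ with its $i$-th entry replaced by $u$. Put $e_0=k+\varphi(b_1)+\|h(y,\zeta)\|$. For fixed $b_1,b_2$ we have $[e_0]=o(1)$. By (4) and (F5), facts (c) and (d) apply with $e=\alpha+e_0$.

Once $[e_0]\le1/(2k_1)$, the resulting solutions are bounded by a constant independent of $b_1,b_2$, by (a). Take this constant as $b_1$. Then (b) and (d) bound $\|Z\|_{\rm BMO}$ independently of $b_2$, and we take this bound as $b_2$. Thus, on short intervals, $(Y,(Z^i)_{i\in S})\in\mathcal B$.

*Contraction.* Take two inputs at distance $\Delta$, and let $(U,V)$ be the difference of corresponding outputs. Put
$$e_1=\|y-y'\|+\|h(y,\zeta)-h(y',\zeta')\|.$$
By (I$_q$), the Cauchy–Schwarz inequality and (a), we have $[e_1]\le o(1)\Delta$. By (F5) and (d), $|U^0|\le C[e_1]$.

For $i\ge1$ and a constant $\varepsilon\in(0,1)$, put $X=Y'^i+U^i/\varepsilon$. By (F3), on $\{X>0\}$,
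$$\mathcal GX\le kX+\tfrac\gamma2|\mathcal DX|^2+\alpha+e_2+ke_1/\varepsilon,$$
where $e_2=C(1+|Z^i|+|Z'^i|)^{1+\delta}+\|h(y',\zeta')\|$ satisfies $[e_2]=o(1)$. By Tanaka's formula,
$$\exp\Big(\gamma e^{kt}X_t^++\gamma\int_{t_0}^te^{ks}(\alpha+e_2+ke_1/\varepsilon)\,ds\Big)$$
is a local submartingale.

On a short interval we have $4\gamma e^{kT}[e_2]\le1$, and we may take any $\varepsilon\in(4k\gamma e^{kT}[e_1],1)$. By (a), the local submartingale is then dominated by an integrable variable. Since $|X_{t_1}|\le b_0$, we obtain $X\le C$, with $C$ independent of $\varepsilon$. Hence $U^i\le C\varepsilon$. Minimizing over $\varepsilon$ and using symmetry gives $\|U\|_\infty\le C[e_1]$.

Under (I$_q$), for $i\in S$, Itô's formula for $|U^i|^2$ and (4) give
$$\|V^i\|^2_{\rm BMO}\le C\|U\|_\infty\big(\|U\|_\infty+[e_1]+\|V^i\|_{\rm BMO}\big).$$
Hence $\|V^i\|_{\rm BMO}\le C[e_1]$. On short intervals the map is therefore single-valued and a contraction. Its fixed point gives the required solution. ∎

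## 6. Proofs of Theorems 1 and 2

Call a random variable $W\ge0$ *admissible* if $\mathbb Ee^{\mu W}<\infty$ for some $\mu>\gamma$ in the case of Theorem 1, or if $W\in L^\Psi$ in the case of Theorem 2. For admissible $W$, Proposition 6 applies with $\Lambda=sW$:

* For Theorem 1, take $s\in(1,\mu/\gamma)$ and $\Phi(x)=\mu x/s$.
* For Theorem 2, take $s=2$ and $\Phi(x)=\Psi(cx)+2\gamma x$ with $c$ small. Integrability follows from $\Phi(x)\le\Psi(2cx)+C$. Divergence follows from (2) and $\Phi'(x)\ge\Psi(cx)/x$.

**Uniqueness.** Apply Proposition 6 with $W=Y^\sharp\vee Y'^\sharp$ and $\sigma=T$. It gives $Y=Y'$, and hence $Z=Z'$.

**Existence.** In the case of Theorem 2, fix any $\lambda>\gamma e^{\beta T}$. With $\mu,C$ from Lemma 5, put
$$\hat K_t=\mu^{-1}\log\big(C\,\mathbb E_te^{\lambda\Xi}\big).$$
The variable $W=\sup_t\hat K_t$ is admissible. For Theorem 1, this follows from Doob's bound $\mathbb P(W>x)\le C'e^{-\mu x}$.

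For Theorem 2, put $\Psi_1(x)=\Psi(cx)+\lambda x$, with $c$ so small that $e^{\Psi_1(\Xi)}\in L^2$. Since $\Psi_1$ is convex and $\Psi_1'\ge\lambda$, the function $u\mapsto\exp\Psi_1(\lambda^{-1}\log u)$ is convex on $[1,\infty)$. By Jensen's inequality,
$$\exp\Psi_1\big(\lambda^{-1}\log\mathbb E_te^{\lambda\Xi}\big)\le\mathbb E_te^{\Psi_1(\Xi)}.$$
Doob's $L^2$ inequality now gives $W\in L^\Psi$.

Let $\sigma_j=T\wedge\inf\{t:A_t\ge j\}$. After time $\sigma_j$, replace the generator by $f^0=0$, $f^i=\frac\gamma2|z^i|^2$ for $i\ge1$, and $h=0$. The assumptions remain true with the same constants and with $\alpha\mathbf 1_{[0,\sigma_j]}$ in place of $\alpha$. Lemma 7 gives a solution $(Y^{(j)},Z^{(j)})$ with terminal value $\xi\mathbf 1_{\{\|\xi\|\le j\}}$. By Lemma 5,
$$\|Y^{(j)}_t\|+A_{t\wedge\sigma_j}\le\hat K_t.$$

For $j'\ge j$, both approximations follow (1) up to $\sigma_j$. On $\{\Xi<j\}$ we have $\sigma_j=T$, and their terminal values agree. By Proposition 6, $Y^{(j)}$ converges uniformly in probability to a continuous adapted process $Y$. It satisfies $Y_T=\xi$ and
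$$\|Y_t\|+A_t\le\hat K_t.\tag{11}$$

It remains to find $Z$. For $R>\hat K_0$, let $\rho_R=T\wedge\inf\{t:\hat K_t\ge R\}$. If $j>R$, then $\rho_R\le\sigma_j$, and $\|Y^{(j)}\|+A\le R$ on $[0,\rho_R]$.

On this interval, the BMO norms of $Z^{(j)}$ are bounded uniformly in $j$. For the rows in $S$, sum (b) over $S$ and absorb $\|h\|\le\epsilon|Z^{(j)}|_S^2+C_\epsilon$. Then apply (b) and (d) to the other rows. By (a), $\int_0^{\rho_R}|g(t,Y^{(j)},Z^{(j)})|dt$ is bounded in $L^2$.

Itô's formula for $|Y^{(j)}-Y^{(j')}|^2$ and the Cauchy–Schwarz inequality now show that $Z^{(j)}\mathbf 1_{[0,\rho_R]}$ is Cauchy in $L^2(dt\otimes d\mathbb P)$. The limits are consistent in $R$ and define $Z$. By continuity of $g$, its quadratic growth and Vitali's theorem, $(Y,Z)$ follows (1) on $[0,\rho_R]$. Almost surely, $\rho_R=T$ for large $R$. So $(Y,Z)$ is a solution, and by (11) it lies in the required class.

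**Optimality of $\gamma e^{\beta T}$.** Take the scalar generator $\beta|y|+\frac\gamma2|z|^2$. Given $\lambda<\gamma e^{\beta T}$, choose $t_0\in(0,T)$ with $\lambda<\lambda_0:=\gamma e^{\beta(T-t_0)}$. Let $\xi$ be $\mathcal F_{t_0}$-measurable and exponentially distributed with rate $\lambda_0$. Then $\mathbb Ee^{\lambda\xi}<\infty$.

For any solution, $e^{\gamma Y}$ is a positive local supermartingale, hence a supermartingale. This gives $Y\ge0$. Then $e^{\beta t}Y_t$ is also a supermartingale, so $Y_{t_0}\ge e^{\beta(T-t_0)}\xi$. Hence $e^{\gamma Y_0}\ge\mathbb Ee^{\lambda_0\xi}=\infty$, and no solution exists. ∎

## 7. Proof of Theorem 3

We construct two solutions forward in time. They start at different points and merge almost surely before $T$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis of $\mathbb R^3$.

For $\ell\ge16$, say that $(Y,Y')$ is in a *state of type 1 and level $\ell$* if
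$$Y^1,Y'^1\in[7,2\ell],\qquad|Y^1-Y'^1|\le1,\qquad Y^2=Y'^2=0.$$
Type 2 is defined by exchanging the components.

**Lemma 8.** *Start from a state of level $\ell$, and put $\tau=4^r\ell^{1-r}$. Both processes can be continued with generator (3) for a time $2\tau$, with $\|Y\|,\|Y'\|\le6\ell$, so that the following holds. With probability $1-e^{-\ell}$ they end at the same point. Otherwise they end in a state of the other type and level $\ell$. The construction is measurable in the initial state.*

*Proof.* The generator is invariant under exchanging the two components together with $B^1$ and $B^2$. So we may start from type 1.

**First half: transferring the difference to component 2.** Put $\zeta=(\ell/4)^{1/(2-q)}$, so that $\zeta^q\tau=4$ and $\zeta^2\tau=\ell$. Define
$$\sigma=\tau\wedge\inf\{t:|\zeta B^1_t-\zeta^2t|\ge1\},\qquad E=\{\sigma=\tau\}.$$
For a real Brownian motion $W$, stopping the martingale $e^{\pi^2t/8}\cos(\pi W_t/2)$ shows that $\mathbb P(\sup_{t\le\ell}|W_t|<1)\ge e^{-\pi^2\ell/8}$. Scaling and Girsanov's theorem therefore give
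$$\mathbb P(E)\ge e^{-1-\ell/2-\pi^2\ell/8}\ge e^{-2\ell}.$$

For $x\ge0$, put
$$\phi(x)=\log\mathbb E\big[(1+\mathbf 1_E/\mathbb P(E))\,e^{x\sigma/\tau}\big].$$
This function is continuous and strictly increasing, and $x\le\phi(x)\le x+\log2$. Consequently the function
$$\vartheta\mapsto\phi(4(1+\vartheta)^q)-\phi(4(1-\vartheta)^q)$$
is continuous, odd and strictly increasing on $[-\frac14,\frac14]$. Its value at $\frac14$ is at least $2-\log2>1$. Choose the unique $\vartheta$ at which it equals $Y^1_0-Y'^1_0$.

Put $c=Y_0^1-\phi(4(1+\vartheta)^q)$. Since $4(5/4)^2+\log2<7$, we have $0\le c\le2\ell$. Define
$$\eta=c+\log(1+\mathbf 1_E/\mathbb P(E))\in[0,5\ell],$$
$$Z^2=(1+\vartheta)\zeta\,\mathbf e_1\mathbf 1_{[0,\sigma]},\qquad Z'^2=(1-\vartheta)\zeta\,\mathbf e_1\mathbf 1_{[0,\sigma]},$$
$$Y^1_t=\log\mathbb E_t\exp\Big(\eta+\int_t^\tau|Z^2_s|^qds\Big),\qquad Y'^1_t=\log\mathbb E_t\exp\Big(\eta+\int_t^\tau|Z'^2_s|^qds\Big).$$

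By the choice of $\vartheta$ and $c$, the processes $Y^1,Y'^1$ have the prescribed initial values. They satisfy the first equation, stay in $[0,6\ell]$, and both end at $\eta$. They depend only on $B^1$, so $Z^1$ and $Z'^1$ are parallel to $\mathbf e_1$.

The interaction term in the second equation therefore vanishes. With $w_t=\zeta B^1_{t\wedge\sigma}-\zeta^2(t\wedge\sigma)$, that equation gives
$$Y^2_t=(1+\vartheta)w_t+\tfrac12(1-\vartheta^2)\zeta^2(t\wedge\sigma).$$
The same formula with $-\vartheta$ gives $Y'^2$. Since $|w|\le1$, both lie in $[-2,2+\ell/2]$, and they differ by at most $\frac12$.

**Second half: merging with high probability.** Let $E'$ be an event determined by $B^3_{2\tau}-B^3_\tau$, of probability $p=e^{-\ell}$. Put
$$x=e^{Y^2_\tau},\qquad x'=e^{Y'^2_\tau},\qquad m=\tfrac12\min(x,x').$$
On $[\tau,2\tau]$, let the exponentials of the components be the martingales with the following terminal values.

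| | on $E'$ | off $E'$ |
|---|---|---|
| $e^{Y^1}=e^{Y'^1}$ | $1$ | $(e^\eta-p)/(1-p)$ |
| $e^{Y^2}$ | $(x-(1-p)m)/p$ | $m$ |
| $e^{Y'^2}$ | $(x'-(1-p)m)/p$ | $m$ |

These martingales are positive and have the correct values at time $\tau$. All rows of $Z$ and $Z'$ are parallel to $\mathbf e_3$, so the interaction terms vanish and both equations hold. All components stay bounded by $6\ell$.

Off $E'$, the two processes end at the same point. On $E'$, the first components end at $0$, and the second components end in $[\ell-3,\frac32\ell+2]\subset[7,2\ell]$. If, say, $x\ge x'$, the ratio of their exponentials lies between $1$ and
$$\frac{x-m}{x'-m}=\frac{2x}{x'}-1\le2\sqrt e-1<e.$$
So the final state on $E'$ is of type 2. ∎

Now start from $Y_0=(8,0)$ and $Y'_0=(7,0)$. For $j=j_0,j_0+1,\dots$ in turn, apply Lemma 8 at level $2^j$ a total of
$$n_j=\lceil2^{-j}\Psi(2^{j+1})\rceil+1$$
times, using fresh Brownian increments each time. This is possible because a state of one level is also a state of every higher level. As soon as a stage ends with $Y=Y'$, put $Z=Z'=0$ from then on.

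The total scheduled time is
$$2\cdot4^r\sum_{j\ge j_0}n_j2^{j(1-r)}\le C\sum_{j\ge j_0}\big(2^{-jr}\Psi(2^{j+1})+2^{j(1-r)}\big).$$
The series converges, because (2) fails and $r\ge2$. Choose $j_0\ge4$ so that the total is less than $T$.

Let $2^J$ be the last level used. Then
$$\mathbb P(J>j)\le e^{-n_j2^j}\le e^{-\Psi(2^{j+1})-2^j}.$$
So almost surely only finitely many stages occur. Both pairs therefore solve (1) with the same terminal value $\xi:=Y_T=Y'_T$, although $Y_0\ne Y'_0$.

Both processes are bounded by $6\cdot2^J$, and
$$\mathbb Ee^{\Psi(2^J)}\le e^{\Psi(2^{j_0})}+\sum_{j\ge j_0}e^{-2^j}<\infty.$$
Hence their suprema belong to $L^\Psi$. Finally,
$$\frac12\int_0^t|Z^i_s|^2ds\le Y^i_0-Y^i_t+\int_0^tZ^i_s\,dB_s.$$
Localization and the Burkholder–Davis–Gundy inequality give all moments of $\int_0^T|Z|^2dt$. The same holds for $Z'$. ∎
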